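\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ci}{\operatorname{Ci}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Harnack inequality and analyticity]{\bf Sharp Harnack inequality and analyticity of harmonic functions for subordinate Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every non-negative function that is harmonic in $D\subset\R^d$ for the L\'evy process with exponent $|\xi|^2/\ln(1+|\xi|^2)-1$ is shown to be the restriction of a non-negative classical harmonic function on $D\times\R^3$. This gives the Harnack inequality and Cauchy estimates at all scales, with explicit constants. On small balls the best Harnack constant tends to that of Brownian motion. For an arbitrary subordinate Brownian motion, the scale invariant Harnack inequality is equivalent to the existence of non-negative classical harmonic extensions in some higher dimension.
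\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X=(X_t,\P_x)$ is a subordinate Brownian motion in $\R^d$ ($d\geq1$). Its characteristic exponent is $\phi(|\xi|^2)$, where $\phi\not\equiv0$ is the Laplace exponent of a subordinator without killing, and its L\'evy density is denoted by $j(|z|)$. The guiding example is
\[
\phi_0(\lambda)=\frac{\lambda}{\ln(1+\lambda)}-1 .
\]

For $\phi=\phi_0$ and $d\geq3$, Mimica \cite{Mi} found $R,L_1>0$ such that
\begin{equation}\label{eq:mimica}
h(x)\leq L_1h(x')\quad\text{for }x,x'\in B(x_0,r),\ r<R,
\end{equation}
whenever $h\geq0$ is bounded and harmonic in $B(x_0,6r)$. He also obtained a H\"older estimate with an unspecified exponent. His proof combines the method of Bass and Levin \cite{BL} with a Krylov--Safonov estimate for capacities.

The Harnack inequality has since been proved for large classes of processes by Kim and Mimica \cite{KM}, Grzywny \cite{G}, Grzywny and Kwa\'snicki \cite{GK} and Malmquist \cite{Ma}. In particular, \cite{G} allows $R=\infty$ in (\ref{eq:mimica}). The inequality fails for some subordinate Brownian motions (cf.\ \cite{MM,Ma}). Kulczycki and Ryznar \cite{KR} derived a gradient estimate from it under additional conditions on $j$, and \cite{GK} shows that bounded harmonic functions of subordinate Brownian motions are $C^\infty$. These papers do not identify the best constants.

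Our purpose is to find the best constants in both theorems of \cite{Mi}. We also show that the Harnack inequality for $X$, whenever it holds, is a case of the classical Harnack inequality in a higher dimension.

We first comment on the main tool. In the extension technique of Molchanov and Ostrovskii \cite{MO} and Caffarelli and Silvestre \cite{CS}, carried over to complete Bernstein functions by Kwa\'snicki and Mucha \cite{KwM}, one adds a single variable and obtains a degenerate operator that depends on $\phi$. Here the operator is always the Laplacian, and only the number of added variables depends on $\phi$. We construct the extension in two steps. The overshoot of the subordinator turns a harmonic function into a solution of the heat equation; this step uses the comparison of exit times from Song and Vondra\v{c}ek \cite{SV}. A classical Gaussian transmutation then replaces time by new space variables. Most of the work goes into proving that the result is non-negative.

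Let $\tau_B=\inf\{t\geq0:X_t\notin B\}$. A bounded or non-negative Borel function $h\colon\R^d\to\R$ is called \emph{harmonic} in an open set $D$ if $h(x)=\E_xh(X_{\tau_B})$, $x\in B$, for every bounded open $B$ with $\overline B\subset D$. Solutions of the Laplace equation are called \emph{$\Delta$-harmonic}. For $r>0$ and $\rho\in(0,1)$, let $L(r,\rho)\in[1,\infty]$ be the least constant such that
\[
h(x)\leq L(r,\rho)\,h(x')\quad\text{for }x,x'\in B(0,\rho r)
\]
and all bounded $h\geq0$ harmonic in $B(0,r)$. For Brownian motion this constant is $\big(\frac{1+\rho}{1-\rho}\big)^d$.

Put $\delta(x)=\operatorname{dist}(x,D^c)$. For $n\in\N$ and $R\in(0,\infty]$ define the \emph{cone} and the \emph{cylinder} over $D$ by
\begin{align*}
\mathcal K_n(D,R)&=\{(x,y)\in D\times\R^n:|y|<\delta(x)\wedge R\},\\
\mathcal Z_n(D,R)&=\{(x,y)\in D\times\R^n:|y|<R\}.
\end{align*}
A \emph{lift} of $h$ to such a set is a $\Delta$-harmonic function $H$ on it, radial in $y$, with $H(x,0)=h(x)$ for $x\in D$.

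\begin{Thm}[Harnack inequality]\label{tm:harnack}
Let $\phi=\phi_0$ and $d\geq1$. Every non-negative function harmonic in an open set $D$ has a non-negative lift to $D\times\R^3$. For every $\rho\in(0,1)$,
\[
\sup_{r>0}L(r,\rho)\leq\Big(\frac{1+\rho}{1-\rho}\Big)^{d+3}
\qquad\text{and}\qquad
\lim_{r\to0+}L(r,\rho)=\Big(\frac{1+\rho}{1-\rho}\Big)^{d}.
\]
\end{Thm}

Thus (\ref{eq:mimica}) holds, for a suitable $R$, with every $L_1>(7/5)^d$ and with no $L_1<(7/5)^d$. It holds with $R=\infty$ and $L_1=(7/5)^{d+3}$, which is within a factor $3$ of the optimum in every dimension.

Both the lifting and the limit are special cases of general results.

\begin{Thm}[Lifting]\label{tm:lift}
For any subordinate Brownian motion and any $R\in(0,\infty]$ the following are equivalent.
\begin{itemize}
\item[(i)] $\sup_{r<R}L(r,1/2)<\infty$.
\item[(ii)] There is $n\in\N$ such that, for every open $D$, every non-negative function harmonic in $D$ has a non-negative lift to $\mathcal K_n(D,R)$.
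\end{itemize}
If $\phi$ is a complete Bernstein function and $d\geq3$, they are also equivalent to
\begin{itemize}
\item[(iii)] Statement {\rm(ii)} holds with $\mathcal Z_n(D,R)$ in place of $\mathcal K_n(D,R)$.
\end{itemize}
In general the cone cannot be widened. For $\phi(\lambda)=\lambda+1-e^{-\lambda}$ and $R=\infty$, {\rm(i)} holds, but {\rm(ii)} fails for the cone $\{|y|<\kappa\,\delta(x)\}$ whenever $\kappa>1$.
\end{Thm}

\begin{Thm}[Best constant]\label{tm:const}
Let $\alpha\in[0,2]$. Assume that $\phi$ is unbounded and varies regularly at $\infty$ with index $\alpha/2$, that $j$ varies regularly at $0$ with index $-d-\alpha$, and that $j'/j$ is bounded on $[1,\infty)$. Then
\[
\lim_{r\to0+}L(r,\rho)=\Big(\frac{1+\rho}{1-\rho}\Big)^{d}\quad\text{for every }\rho\in(0,1).
\]
\end{Thm}

The condition on $j'/j$ is automatic for complete Bernstein functions, so relativistic and geometric stable processes are covered. For stable processes the constant can be read off from the Poisson kernel of M.~Riesz (cf.\ \cite{La}), and our proof uses this.

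The last theorem replaces the H\"older estimate. Its first part needs no assumption on $\phi$.

\begin{Thm}[Analyticity]\label{tm:reg}
Let $h$ be harmonic in $D$, let $x\in D$, and let $\gamma$ be a multi-index of length $k\geq1$.
\begin{itemize}
\item[(a)] If $h$ is bounded, then it is real analytic in $D$ and
\[
|\partial^\gamma h(x)|\leq k!\Big(\frac{C_d}{\delta(x)}\Big)^{k}\|h\|_\infty,
\qquad
|\nabla h(x)|\leq\frac{d\,\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d+1}2)}\,\frac{\|h\|_\infty}{\delta(x)},
\]
where $C_d$ depends only on $d$. For $\phi=\phi_0$ the constant in the second estimate is best possible, even if $D$ is restricted to small balls.
\item[(b)] If $h\geq0$ and condition {\rm(i)} above holds, then
\[
|\partial^\gamma h(x)|\leq k!\,C^k(\delta(x)\wedge R)^{-k}h(x),
\]
where $C$ depends only on $X$ and $R$. If $h\geq0$ and $\phi=\phi_0$, then for every unit vector $e$,
\[
|\partial_e^kh(x)|\leq(d+3)(d+4)\cdots(d+k+2)\,\delta(x)^{-k}h(x).
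\]
\end{itemize}
\end{Thm}

We do not decide whether $\R^3$ can be replaced by $\R$ or $\R^2$ in Theorem \ref{tm:harnack}, whether the value $L_1=(7/5)^d$ itself is admissible, or whether (i) implies (iii) for $d\leq2$.

Section \ref{sect:prep} constructs the lifts and collects the estimates needed for their positivity. Theorems \ref{tm:harnack}--\ref{tm:const} are proved in Section \ref{sect:hi}, and Theorem \ref{tm:reg} in Section \ref{sect:reg}.

\section{Preparatory results}\label{sect:prep}

Write $X_t=W_{S_t}$. Here $W$ is Brownian motion with generator $\Delta$, semigroup $(P_t)_{t\geq0}$ and density $p_t(z)=p^{(d)}_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$, and $S$ is an independent subordinator with
\[
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mu(dt).
\]
Then $j(|z|)=\int p_t(z)\,\mu(dt)$. The potential measure $U$ of $S$ has Laplace transform $1/\phi$, and we put $U_t=U([0,t])$. The letters $c,C$ denote positive constants that may change from line to line.

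We use four known facts.

(A) $\E_0\tau_{B(0,r)}\asymp U_{r^2}\asymp1/\phi(r^{-2})$, with constants depending only on $d$. For $d\geq3$ the total expected time spent by $X$ in $B(0,r)$ under $\P_0$ is of the same order (cf.\ \cite{P}, \cite[Proposition III.1]{Be}, \cite[Proposition 2]{G}).

(B) For $B=B(0,r)$ and $x\in B$, the law of $X_{\tau_B}$ has on $\{|z|>r\}$ the continuous density $K_B(x,z)=\E_x\int_0^{\tau_B}j(|X_t-z|)\,dt$ (cf.\ \cite{IW}). Applying the definition of $L$ to $x\mapsto\P_x(X_{\tau_B}\in B(z,\varepsilon))$ and letting $\varepsilon\to0$, we get
\begin{equation}\label{eq:K}
K_B(x,z)\leq L(r,\rho)K_B(x',z),\qquad x,x'\in B(0,\rho r),\ |z|>r.
\end{equation}

(C) If $\phi(s\lambda)\geq cs^\beta\phi(\lambda)$ for some $\beta>0$ and all $s\geq1$, $\lambda>\lambda_0$, then condition (i) of Theorem \ref{tm:lift} holds for finite $R$, and also for $R=\infty$ if $\lambda_0=0$ (cf.\ \cite[Theorem 1 and Remark 1]{G}).

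(D) Suppose that $b=0$, $\phi$ is unbounded, $j(r_1)/j(r_2)\leq C(r_2/r_1)^{d+1}$ for $r_1<r_2<2$, and $j(r)/j(r+s)$ is bounded on $[r_0,\infty)$ for all $r_0,s>0$. Then (i) holds with $R=1$ (cf.\ \cite[Theorem 1.9]{GK}).

Lifts are unique. Indeed, near $y=0$ a lift equals $\sum_ka_k(x)|y|^{2k}$, where $a_0=h$ and $(2k+2)(2k+n)a_{k+1}=-\Delta a_k$. For fixed $x$ it is real analytic on a ball in $\R^n$, so it is determined there. Hence lifts depend linearly on $h$, and lifts over the balls $B$ with $\overline B\subset D$ glue together to a lift over $D$.

For $t\geq0$ let $T_t=\inf\{s\geq0:S_s\geq t\}$, and let $A_t=S_{T_t}-t\geq0$ be the overshoot. To a bounded Borel function $h$ we attach
\[
F(t,x)=\E\big[P_{A_t}h(x)\big],\qquad t\geq0,\ x\in\R^d,
\]
and we set $F(t,x)=0$ for $t<0$. Note that $F(0,\cdot)=h$ and $|F|\leq\|h\|_\infty$, and that $F\geq0$ if $h\geq0$.

\begin{Lem}\label{lem:caloric}
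Let $h$ be bounded and harmonic in $D$. Let $B$ be a ball with $\overline B\subset D$, and let $\zeta$ be the exit time of $W$ from $B$. Then
\begin{equation}\label{eq:caloric}
F(t,x)=\E_xF(t+\zeta,W_\zeta),\qquad t\geq0,\ x\in B.
\end{equation}
In particular, $F$ is continuous on $[0,\infty)\times D$, and $\partial_tF+\Delta F=0$ in $(0,\infty)\times D$.
\end{Lem}
\begin{proof}
Let $\mathcal G_s$ be generated by $(S_{s'})_{s'\leq s}$ and $(W_{t\wedge S_s})_{t\geq0}$. Conditioning on $S$ shows that $X$ is a L\'evy process for this filtration. The time $T_\zeta$ is a stopping time, since $\{T_\zeta\leq s\}=\{\zeta\leq S_s\}$. For $s<T_\zeta$ we have $S_s<\zeta$, hence $X_s\in B$. Therefore $T_\zeta\leq\tau_B$. As $h(z)=\E_zh(X_{\tau_B})$ for all $z\in\R^d$, the strong Markov property gives
\[
h(x)=\E_xh(X_{T_\zeta})=\E_xh(W_{\zeta+A_\zeta})=\E_xF(\zeta,W_\zeta).
\]
In the last step we conditioned on $S$ and used the strong Markov property of $W$ at $\zeta$. This is (\ref{eq:caloric}) for $t=0$. Applying it at the point $W_a$ on the event $\{a<\zeta\}$, we obtain for $a\geq0$
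\begin{equation}\label{eq:Pa}
P_ah(x)=\E_x[P_{a-\zeta}h(W_\zeta);\zeta\leq a]+\E_x[F(\zeta-a,W_\zeta);a<\zeta].
\end{equation}
By the strong Markov property of $S$ at $T_t$,
\[
F(t+s,z)=\E[P_{A_t-s}h(z);s\leq A_t]+\E[F(s-A_t,z);A_t<s].
\]
So integrating (\ref{eq:Pa}) against the law of $A_t$ yields (\ref{eq:caloric}). The right-hand side of (\ref{eq:caloric}) is the integral of a bounded function against caloric measure. It is therefore a smooth solution of the backward heat equation on $\R\times B$.
\end{proof}

To replace $t$ by space variables we use the entire function
\[
\Omega_n(\lambda)=\sum_{k\geq0}\frac{\Gamma(n/2)\,(\lambda/4)^k}{k!\,\Gamma(n/2+k)} .
\]
It is the mean of $e^{\sqrt\lambda\,\omega_1}$ over the unit sphere of $\R^n$, and $y\mapsto\Omega_n(\lambda|y|^2)$ solves $\Delta f=\lambda f$ in $\R^n$. The zeros $-\lambda_1>-\lambda_2>\dots$ of $\Omega_d$ are simple and negative, and $\lambda_1$ is the first Dirichlet eigenvalue of $B(0,1)$. Under $\P_0$, the exit time of $W$ from $B(0,s)$ is independent of the exit place and has Laplace transform $1/\Omega_d(\lambda s^2)$ for $\Re\lambda>-\lambda_1/s^2$.

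The asymptotics of Bessel functions give
\begin{equation}\label{eq:bessel}
|\Omega_n(\lambda)|\leq C_n(1+|\lambda|)^{(1-n)/4}e^{\Re\sqrt\lambda},\qquad\lambda\in\mathbb C,
\end{equation}
and a matching lower bound for large $|\lambda|$ with $|\arg\lambda|\leq3\pi/4$. For $\Re\lambda\geq-\lambda_2$ we also have
\begin{equation}\label{eq:roots}
\Re\sqrt{-\lambda}\leq\Re\sqrt\lambda+\sqrt{\lambda_2},\qquad
\Re\sqrt\lambda\geq\sqrt{|\lambda|/2}-\sqrt{\lambda_2}.
\end{equation}

\begin{Prop}\label{prop:cone}
Let $h$ be bounded and harmonic in $D$. For every $n$ it has a lift $H$ to $\mathcal K_n(D,\infty)$. If $D$ contains the closure of $B=B(0,1)$, the following hold.
\begin{itemize}
\item[(a)] $|H(x,y)|\leq C(d,n)\|h\|_\infty$ for $|x|+|y|\leq1/2$.
\item[(b)] If $h\geq0$ and $N\in\N$, then
\[
|H(0,y)-h(0)|\leq\varepsilon_n\int_B(1-|x|)^Nh(x)\,dx,\qquad|y|<1,
\]
where $\varepsilon_n$ depends only on $n,d,N$ and tends to $0$ as $n\to\infty$.
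\end{itemize}
\end{Prop}
\begin{proof}
The class of subordinate Brownian motions is invariant under dilations. So it suffices to construct $H$ over $B=B(0,1)$ when $\overline B\subset D$. Let $v(t,x)$, $t\in\R$, be the right-hand side of (\ref{eq:caloric}), and let $\ell$ be the line $\Re\lambda=-\lambda_1/2$. For $\lambda\in\ell$ put
\[
h_\lambda(x)=\int_\R e^{\lambda t}v(t,x)\,dt
=\E_x\Big[e^{-\lambda\zeta}\int_0^\infty e^{\lambda t}F(t,W_\zeta)\,dt\Big].
\]
Since $\sup_x\E_xe^{\lambda_1\zeta/2}<\infty$, the integrals converge absolutely and $|h_\lambda|\leq C\|h\|_\infty$. By the strong Markov property, the mean of $h_\lambda$ over $\partial B(x,s)$ equals $\Omega_d(\lambda s^2)h_\lambda(x)$ for $s<1-|x|$. Hence $h_\lambda$ is smooth and $\Delta h_\lambda=\lambda h_\lambda$. Moreover, by (\ref{eq:bessel}) and (\ref{eq:roots}),
\[
|h_\lambda(x)\Omega_n(-\lambda|y|^2)|\leq C(d,n,s)\|h\|_\infty(1+|\lambda|)^{d/4}e^{-(s-|y|)\Re\sqrt\lambda}.
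\]
Therefore
\[
H(x,y)=\frac1{2\pi i}\int_\ell h_\lambda(x)\,\Omega_n(-\lambda|y|^2)\,d\lambda
\]
converges locally uniformly on $\{|x|+|y|<1\}$ and satisfies (a). It is $\Delta$-harmonic because the integrand is. Fourier inversion gives $H(x,0)=v(0,x)=h(x)$.

We turn to (b). Let $\overline F(t)\geq0$ be the mean of $F(t,\cdot)$ over $\partial B$. Then $h_\lambda(0)=\Omega_d(\lambda)^{-1}\int_0^\infty e^{\lambda t}\overline F(t)\,dt$, so that
\begin{equation}\label{eq:error}
H(0,y)-h(0)=\int_0^\infty\overline F(t)\,e_{n,y}(t)\,dt,
\end{equation}
where
\[
e_{n,y}(t)=\frac1{2\pi i}\int_\ell e^{\lambda t}E_{n,y}(\lambda)\,d\lambda,\qquad
E_{n,y}(\lambda)=\frac{\Omega_n(-\lambda|y|^2)-1}{\Omega_d(\lambda)}.
\]

Let $n\geq n_0=d+4N+8$ and $|y|<1$. Projecting the sphere onto $\R^{n_0}$ shows that $\Omega_n(-\lambda|y|^2)$ is an average of the values $\Omega_{n_0}(-\theta\lambda)$, $\theta\in[0,1]$. For $\Re\lambda\geq-\lambda_2$ each of these is bounded by $C(1+|\lambda|)^{(1-n_0)/4}e^{\Re\sqrt\lambda}$, as one sees by applying (\ref{eq:bessel}) and (\ref{eq:roots}) separately for $\theta\geq1/4$ and $\theta<1/4$. Thus, uniformly in $n$ and $y$,
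\begin{equation}\label{eq:dom}
|E_{n,y}(\lambda)|\leq C|\lambda|^{-N-2}\quad\text{for }\Re\lambda\geq-\lambda_2,\ |\lambda|\geq C.
\end{equation}
The power series shows that the numerator of $E_{n,y}$ tends to $0$ as $n\to\infty$, locally uniformly in $\lambda$ and uniformly in $y$.

By (\ref{eq:dom}), $e_{n,y}\in C^N(\R)$, and moving $\ell$ to the right shows that $e_{n,y}=0$ on $(-\infty,0]$. By dominated convergence its $N$th derivative tends to $0$ uniformly on $[0,1]$. For $t\geq1$ we move $\ell$ to $\Re\lambda=-(\lambda_1+\lambda_2)/2$. The residue at $-\lambda_1$ and the remaining integral are both $o(1)e^{-\lambda_1t}$. Altogether,
\begin{equation}\label{eq:e}
|e_{n,y}(t)|\leq o(1)\,(t\wedge1)^Ne^{-\lambda_1t}\quad\text{as }n\to\infty,
\end{equation}
uniformly in $t>0$ and $|y|<1$.

Let $q(x,\cdot)$ be the density of $\zeta$ under $\P_x$. The two-sided estimates of \cite{Se} give $q(x,t)\geq c/t$ if $\sqrt t/2\leq1-|x|\leq\sqrt t\leq1$, and $q(x,t)\geq ce^{-\lambda_1t}$ if $|x|\leq1/2$ and $t\geq1$. By (\ref{eq:caloric}) and rotation invariance,
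\begin{align*}
\int_B(1-|x|)^Nh(x)\,dx&=\int_0^\infty\overline F(t)\int_B(1-|x|)^Nq(x,t)\,dx\,dt\\
&\geq c\int_0^\infty\overline F(t)(t\wedge1)^Ne^{-\lambda_1t}\,dt.
\end{align*}
Together with (\ref{eq:error}) and (\ref{eq:e}) this proves (b).
\end{proof}

Lifts to cylinders will come from the next lemma.

\begin{Lem}\label{lem:gauss}
Let $h$ be bounded and harmonic in $D$. Let $V\in L^\infty(D\times\R^n)$ be radial in $y$ and satisfy
\begin{equation}\label{eq:gauss}
\int_{\R^n}V(x,y)\,p^{(n)}_t(y)\,dy=F(t,x),\qquad t>0,\ x\in D.
\end{equation}
Then $V$ agrees a.e.\ with a lift of $h$ to $D\times\R^n$.
\end{Lem}
\begin{proof}
For $\chi\in C_c^\infty(D)$ consider the radial tempered distribution
\[
\Lambda=\Delta_y\int V(x,\cdot)\chi(x)\,dx+\int V(x,\cdot)\Delta\chi(x)\,dx
\]
on $\R^n$. By Lemma \ref{lem:caloric}, $\langle\Lambda,p_t^{(n)}\rangle=\int(\partial_tF+\Delta F)\chi\,dx=0$ for all $t>0$. Differentiating at $t=1$, we see that all iterated Laplacians of the radial real analytic function $\Lambda*p_1^{(n)}$ vanish at $0$. So this function is zero, and the Fourier transform shows that $\Lambda=0$.

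Hence $\Delta V=0$ in the sense of distributions, and $V$ agrees a.e.\ with a bounded $\Delta$-harmonic function $H$. By continuity $H$ satisfies (\ref{eq:gauss}) for every $x\in D$. Letting $t\to0$ gives $H(x,0)=h(x)$.
\end{proof}

In the rest of this section $\phi$ is a \emph{complete Bernstein function}. This means that $\mu$ has a density $\mu(t)=\int_{(0,\infty)}e^{-st}\nu(ds)$ for some measure $\nu$. Then $1/\phi$ is a Stieltjes function (cf.\ \cite[Theorem 7.3]{SSV}), that is,
\[
U(dt)=u_0\delta_0(dt)+u(t)\,dt,\qquad u(t)=\int_{[0,\infty)}e^{-st}w(ds),
\]
for some $u_0\geq0$ and some measure $w$. For $t>0$ the overshoot $A_t$ has mass $bu(t)$ at $0$ and density $\int_{[0,t)}\mu(t-s+a)\,U(ds)$ at $a>0$ (cf.\ \cite[Section III.2]{Be}). So for bounded $h\geq0$ and fixed $x$,
\begin{equation}\label{eq:conv}
F(t,x)=b\,h(x)u(t)+u_0\,g(t)+\int_0^tu(t-s)g(s)\,ds,
\end{equation}
where
\[
g(t)=\int e^{-st}\,\mathcal R_sh(x)\,\nu(ds),\qquad\mathcal R_s=\int_0^\infty e^{-sa}P_a\,da .
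\]
Both $u$ and $g$ are completely monotone. Writing the integral in (\ref{eq:conv}) as $t\int_0^1u(t(1-s))g(ts)\,ds$, we see that $F(\cdot,x)$ extends holomorphically to $\{\Re z>0\}$, with
\begin{equation}\label{eq:holo}
|F(z,x)|\leq\frac{|z|}{\Re z}F(\Re z,x),\qquad
F(\theta t,x)\leq\theta F(t,x)\quad(\theta\geq1,\ t>0).
\end{equation}

The function $\phi_0$ is a complete Bernstein function (cf.\ \cite[Section 2]{Mi}), with $b=u_0=0$. The number $3$ in Theorem \ref{tm:harnack} comes from the following property.

\begin{Lem}\label{lem:phi0}
There is a function $\omega\geq1$ such that
\[
\frac{p}{\phi_0(p^2)}=\int_0^\infty e^{-p\xi}\omega(\xi)\,d\xi,\qquad p>0.
\]
\end{Lem}
\begin{proof}
The Stieltjes function $1/\phi_0(\lambda)=\lambda/(\lambda-\ln(1+\lambda))-1$ vanishes at $\infty$ and has a simple pole at $0$ with residue $2$. It is real and analytic on $(-1,0)$ and bounded near $-1$. Stieltjes inversion gives
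\[
\frac1{\phi_0(\lambda)}=\frac2\lambda+\int_1^\infty\frac{\vartheta(s)\,ds}{s(\lambda+s)},
\qquad\vartheta(s)=\frac{s^2}{(s+\ln(s-1))^2+\pi^2}.
\]
We claim that $\vartheta$ increases from $\vartheta(1+)=0$ to $\vartheta(\infty)=1$. With $a=s-1$,
\[
\frac{s^3}2\Big(\frac1\vartheta\Big)'(s)=(1+a+\ln a)\Big(1+\frac1a-\ln a\Big)-\pi^2 .
\]
For $a\notin[1/4,4]$ the two factors have opposite signs, since $\ln4>5/4$. For $a\in[1/4,4]$ their sum lies in $(0,25/4]$, so their product is at most $(25/8)^2<\pi^2$. This proves the claim.

By Fubini's theorem,
\[
\frac p{\phi_0(p^2)}=\frac2p+\int_1^\infty\frac{\ln(1+p^2/s)}p\,d\vartheta(s).
\]
The integrand is the Laplace transform of $-2\Ci(\sqrt s\,\xi)$, where $\Ci(\xi)=-\int_\xi^\infty t^{-1}\cos t\,dt$. The maximum of the cosine integral is $\Ci(\pi/2)=0.47\ldots<1/2$. Hence
\[
\omega(\xi)=2-2\int_1^\infty\Ci(\sqrt s\,\xi)\,d\vartheta(s)\geq1.\qedhere
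\]
\end{proof}

Finally we show that the Harnack inequality prevents $F$ from decaying quickly in time.

\begin{Prop}\label{prop:doubling}
Let $d\geq3$ and $\sup_{r<R}L(r,1/2)<\infty$. There is $C$ such that $F(t/2,x)\leq CF(t,x)$ for all bounded Borel $h\geq0$, all $x\in\R^d$ and all $0<t<R^2/36$.
\end{Prop}
\begin{proof}
The kernel of $\mathcal R_s$ is $|z|^{2-d}k(\sqrt s|z|)$, where $k(\xi)$ is a constant multiple of $\xi^{d/2-1}K_{d/2-1}(\xi)$ and $K_{d/2-1}$ is the Macdonald function. The function $k$ decreases and is comparable to $(1+\xi)^{(d-3)/2}e^{-\xi}$ on $[0,\infty)$. Thus
\begin{equation}\label{eq:k}
ce^{-\eta}k(\xi)\leq k(\xi+\eta)\leq Ce^{-\eta/2}k(\xi),\qquad\xi,\eta\geq0.
\end{equation}
For $m\in\{w,\nu\}$ put
\[
I_m(a)=\int k(\sqrt s\,a)\,m(ds),\qquad g_{m,a}(t)=\int e^{-st}k(\sqrt s\,a)\,m(ds).
\]
The Green function of $X$ at distance $a>0$ is $G(a)=a^{2-d}I_w(a)$. Also $j(a)=a^{2-d}I_\nu(a)$ and $g_{w,0}=k(0)u$.

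Let $r=\sqrt t$, $a\geq0$ and $M\geq1$. From (\ref{eq:k}) we get
\begin{gather}
g_{m,a}(t/4)\leq CI_m(a+6r),\qquad I_m(a+r)\leq\frac Ct\int_0^tg_{m,a}(s)\,ds,\label{eq:AB}\\
I_m(a+7r)\leq Ce^{-M/2}I_m(a+6r)+e^{M^2}g_{m,a}(t).\label{eq:absorb}
\end{gather}
For (\ref{eq:AB}) use $e^{-\eta^2/4}\leq Ce^{-6\eta}$ and $e^{-\eta/2}\leq C(1-e^{-\eta^2})/\eta^2$ with $\eta=\sqrt s\,r$. For (\ref{eq:absorb}) split the integral at $\sqrt s\,r=M$.

Let $B=B(0,6r)$ and $x_\pm=\pm2re_1$, and note that $6r<R$. The potential of the indicator of a small ball around $8re_1$ is bounded and harmonic in $B$. Comparing its values at $x_\pm$ and shrinking the ball gives $G(6r)\leq CG(10r)$, hence $I_w(6r)\leq CI_w(7r)$. We insert (\ref{eq:absorb}) with $a=0$ and with $M$ so large that the first term can be absorbed. This gives $I_w(6r)\leq Cu(t)$. Using (\ref{eq:AB}), and the same bound with $r/3$ in place of $r$, we conclude that
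\begin{equation}\label{eq:u}
u(t/4)\leq Cu(t),\qquad G(2r)\leq Cr^{2-d}u(t/9)\leq Cr^{2-d}u(t).
\end{equation}

Now let $a>0$ and $z=(a+7r)e_1$. Counting only the time before the exit from $B(x_+,r)$, fact (A) gives $K_B(x_+,z)\geq cU_t\,j(a+6r)$. Splitting $B$ into $B(x_-,2r)$ and the rest, (A) and (\ref{eq:u}) give
\[
K_B(x_-,z)\leq CU_t\,j(a+7r)+Ct\,u(t)\,j(a+r).
\]
The three arguments of $j$ are comparable. So (\ref{eq:K}) yields
\[
U_tI_\nu(a+6r)\leq CU_tI_\nu(a+7r)+Ct\,u(t)I_\nu(a+r).
\]
Absorbing again by (\ref{eq:absorb}) and then using (\ref{eq:AB}), we obtain
\[
U_t\,g_{\nu,a}(t/4)\leq CU_t\,g_{\nu,a}(t)+Cu(t)\int_0^tg_{\nu,a}(s)\,ds,
\]
with $C$ independent of $a$. Since $g(t)=\int h(x+z)|z|^{2-d}g_{\nu,|z|}(t)\,dz$, the same inequality holds for $g$.

Put $\Theta=bh(x)+\int_0^tg(s)\,ds$. As $u$ and $g$ are non-increasing, (\ref{eq:conv}) shows that
\[
F(t/2,x)\leq u(t/4)\Theta+U_t\,g(t/4),\qquad F(t,x)\geq\max\{u(t)\Theta,\ U_t\,g(t)\}.
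\]
The inequality for $g$ and (\ref{eq:u}) now finish the proof.
\end{proof}

\section{Harnack inequality}\label{sect:hi}

In proving the existence of non-negative lifts it is enough to treat bounded functions. Indeed, let $h\geq0$ be harmonic in $D$ and let $B$ be a ball with $\overline B\subset D$. The functions $h_k(x)=\E_x(h\wedge k)(X_{\tau_B})$ are bounded, harmonic in $B$, and increase to $h$. The bounded case, applied to $h_{k+1}-h_k$, shows that their lifts increase. By Harnack's convergence theorem the lifts converge to a non-negative lift of $h$ over $B$.

\medskip
{\bf Proof of Theorem \ref{tm:lift}.}
Clearly (iii) implies (ii). The set $\overline{B(0,r/2)}\times\{0\}$ is compact in the connected open set $\{|x|+|y|<r\}$. So (ii) implies (i), by the classical Harnack inequality and scaling.

\smallskip
\emph{(i) implies (ii).} Let $h\geq0$ be bounded and harmonic in $D$, let $x_0\in D$, and let $|y|<r<\delta(x_0)\wedge R$. A Harnack chain along a radius gives
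\[
h(x)\leq C(1-|x-x_0|/r)^{-N}h(x_0),\qquad x\in B(x_0,r),
\]
where $C$ and $N\in\N$ depend only on the supremum in (i). After translation and dilation, Proposition \ref{prop:cone}(b) yields
\[
|H(x_0,y)-h(x_0)|\leq C\varepsilon_nh(x_0).
\]
Thus $H\geq0$ on $\mathcal K_n(D,R)$ as soon as $C\varepsilon_n\leq1$.

\smallskip
\emph{(i) implies (iii).} Let $h$ be as above and let $n=2m$ with $m\geq10$. Fix $x$ and write $F(z)=F(z,x)$. By (\ref{eq:holo}), the function $p^{-m}F(1/p)$ is holomorphic for $\Re p>0$ and bounded by $\|h\|_\infty|p|^{1-m}/\Re p$. It is therefore the Laplace transform of
\[
f(s)=\frac1{2\pi i}\int_{\Re p=m/s}e^{ps}p^{-m}F(1/p)\,dp,\qquad s>0.
\]
Put $V(x,y)=\Gamma(m)s^{1-m}f(s)$ with $s=|y|^2/4$. Under $p_t^{(n)}(y)\,dy$ the variable $s$ has density $t^{-m}s^{m-1}e^{-s/t}/\Gamma(m)$, so (\ref{eq:gauss}) holds. Explicitly, with $t=|y|^2/4m$,
\[
V(x,y)=c_m\int_\R\frac{e^{im\eta}}{(1+i\eta)^{m}}\,F\Big(\frac t{1+i\eta}\Big)d\eta,
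\qquad c_m=\frac{\Gamma(m)e^m}{2\pi m^{m-1}}\leq C\sqrt m .
\]
This expression is real, it is bounded by (\ref{eq:holo}), and it equals $1$ when $F\equiv1$. By Lemma \ref{lem:gauss} it remains to show that $V\geq0$ for $0<|y|<R$.

For such $y$ we have $t<R^2/36$. Proposition \ref{prop:doubling} and (\ref{eq:holo}) give constants $C,N$ with $F(t')\leq C(t/t')^NF(t)$ for $0<t'\leq2t$. Using (\ref{eq:holo}) again, we get
\[
|F(t/(1+i\eta))|\leq C(1+\eta^2)^{N+1}F(t),
\]
and $|F|\leq CF(t)$ on the disc $|z-t|\leq t/2$. With Cauchy's estimate for $|\eta|\leq1/4$, it follows that
\[
\Big|F\Big(\frac t{1+i\eta}\Big)-F(t)\Big|\leq C|\eta|(1+\eta^2)^{N+1}F(t),\qquad\eta\in\R.
\]
Here $C$ and $N$ do not depend on $m$, $h$, $x$ or $t$. For $m>2N+4$, integration gives
\[
|V(x,y)-F(t)|\leq\frac{C\sqrt m}{m-2N-4}\,F(t).
\]
Hence $V\geq0$ if $m$ is large.

\smallskip
\emph{The cone cannot be widened.} Let $\phi(\lambda)=\lambda+1-e^{-\lambda}$. Since $\lambda\leq\phi(\lambda)\leq2\lambda$, fact (C) gives (i) with $R=\infty$. Suppose that non-negative lifts to $\{|y|<\kappa\delta(x)\}$ always exist, for some $n$ and some $\kappa>1$. Fix $\kappa'\in(1,\kappa)$.

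By Hadamard's factorization theorem, the equation $e^\lambda=1-\lambda$ has infinitely many roots. They satisfy $\Re\lambda=\ln|1-\lambda|$, so $|\arg\lambda|\to\pi/2$ along them. Fix a root with $|\arg(-\lambda)|\leq3\pi/4$ and
\begin{equation}\label{eq:root}
\kappa'\Re\sqrt{-\lambda}>a:=\Re\sqrt\lambda>0.
\end{equation}
Let $f(x)=e^{\sqrt\lambda\,x_1}$. Then $f(X_t)$ is a martingale, because $\E e^{\lambda S_t}=e^{t(\lambda+e^\lambda-1)}=1$. For $B=B(0,r)$ with $r\geq1$ and $x\in B$, facts (A) and (B) give
\[
\E_x|f(X_{\tau_B})|\leq e^{ar}\Big(1+\E_x\tau_B\int e^{a|z|}p_1(z)\,dz\Big)\leq Cr^2e^{ar}.
\]
By optional stopping and dominated convergence, $f(x)=\E_xf(X_{\tau_B})$.

Split the real and imaginary parts of $f(X_{\tau_B})$ into positive and negative parts. This gives $f=h_1-h_2+ih_3-ih_4$, where each $h_l\geq0$ is harmonic in $B$ and $h_l(0)\leq Cr^2e^{ar}$. By uniqueness, the same combination of their lifts is $f(x)\Omega_n(-\lambda|y|^2)$. The classical Harnack inequality in $\{|y|<\kappa(r-|x|)\}$ now yields
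\[
|\Omega_n(-\lambda\kappa'^2r^2)|\leq Cr^2e^{ar},
\]
with $C$ independent of $r$. For large $r$ this contradicts (\ref{eq:root}) and the lower bound matching (\ref{eq:bessel}).
\qed

\medskip
{\bf Proof of Theorem \ref{tm:const}.}
Differentiation under the integral sign gives $|j'(s)|\leq Cj(s/2)/s$. Together with the assumptions this implies
\begin{equation}\label{eq:jprime}
|j'(s)|\leq C(1+1/s)\,j(s),\qquad s>0.
\end{equation}
By Potter's bounds (cf.\ \cite[Theorem 1.5.6]{BGT}), fact (C) applies if $\alpha>0$ and fact (D) applies if $\alpha=0$. So (i) and (ii) of Theorem \ref{tm:lift} hold with $R=1$.

Let $r_k\to0$ and $B=B(0,1)$. The process $X^k_t=r_k^{-1}X_{t/\phi(r_k^{-2})}$ has exponent
\[
\psi_k(\xi)=\frac{\phi(r_k^{-2}|\xi|^2)}{\phi(r_k^{-2})}\leq1\vee|\xi|^2,
\]
and $\psi_k(\xi)\to|\xi|^\alpha$ for $\xi\neq0$. Its L\'evy density $j_k(z)$ is a multiple of $j(r_k|z|)$. For $0<a<a'$ we have
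\begin{equation}\label{eq:J}
J_k(x,z):=\frac{j_k(z-x)}{j_k(z)}\longrightarrow J(x,z):=\frac{|z|^{d+\alpha}}{|z-x|^{d+\alpha}}
\end{equation}
uniformly in $|x|\leq a$, $|z|\geq a'$. For bounded $z$ this is the uniform convergence theorem for regularly varying functions. For large $z$, (\ref{eq:jprime}) gives $|\ln J_k|\leq Ca\big(r_k+(|z|-a)^{-1}\big)$. We set $J(x,\infty)=1$.

For $|x|<a\leq|z|\leq\infty$ put
\[
\Pi_a(x,z)=(a^2-|x|^2)^{\alpha/2}\,\frac{|z|^d}{|z-x|^{d}}.
\]
The function $\beta(s)=(a^2-s^2)^{\alpha/2}(a-s)^{-d}$ increases on $(-a,a)$, and $|z-x'|/|z-x|\leq(a+|x'|)/(a-|x|)$. Hence
\begin{equation}\label{eq:Pi}
\frac{\Pi_a(x,z)}{\Pi_a(x',z)}\leq\frac{\beta(|x|)}{\beta(-|x'|)}\leq\Big(\frac{a+\rho}{a-\rho}\Big)^d,
\qquad|x|,|x'|\leq\rho<a.
\end{equation}

For $\alpha>0$ let $Y$ be the process with exponent $|\xi|^\alpha$, and let $G_a$ be its Green operator in $B(0,a)$. For $\alpha=0$ let $G_a$ be the identity. In all cases
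\begin{equation}\label{eq:GJ}
G_aJ(\cdot,z)=c(a,z)\,\Pi_a(\cdot,z)\quad\text{with }c(a,z)>0,\qquad a<|z|\leq\infty.
\end{equation}
For $0<\alpha<2$ this is Riesz's formula for the Poisson kernel combined with (B); the case $z=\infty$ follows by passing to the limit. For $\alpha=2$ it follows from
\[
-\Delta_x\big[(a^2-|x|^2)|x-z|^{-d}\big]=2d(|z|^2-a^2)|x-z|^{-d-2}.
\]

\smallskip
\emph{Upper bound.} Let $h_k\geq0$ be bounded and harmonic in $B$ for $X^k$, with $h_k(0)=1$. These functions have non-negative lifts to a fixed cone. So along a subsequence they converge in $C^\infty_{loc}(B)$ to some $h\geq0$ with $h(0)=1$. It suffices to prove that
\begin{equation}\label{eq:goal}
h(x)\leq\Big(\frac{1+\rho}{1-\rho}\Big)^dh(x'),\qquad|x|,|x'|\leq\rho.
\end{equation}

Fix $\rho<a<a'<1$ and $\chi\in C_c^\infty(B)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(0,a')$. For $|x|\leq a$, use the mean value property of $h_k$ on $B(x,\varepsilon)$, applying Dynkin's formula to $\chi h_k$ and (B) to $(1-\chi)h_k$. Dividing by the mean exit time and letting $\varepsilon\to0$, we get
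\[
\psi_k(-i\nabla)(\chi h_k)(x)=\int J_k(x,z)\,m_k(dz),\qquad m_k(dz)=(1-\chi)h_k\,j_k\,dz .
\]
By the Fourier transform, the left-hand side converges uniformly to $(-\Delta)^{\alpha/2}(\chi h)$. Taking $x=0$ shows that the masses of $m_k$ are bounded. Along a further subsequence, $m_k$ converges weakly to a measure $m$ on the compact space $\{a'\leq|z|\leq\infty\}$. By (\ref{eq:J}),
\[
(-\Delta)^{\alpha/2}(\chi h)=\int J(\cdot,z)\,m(dz)\quad\text{in }B(0,a).
\]
Therefore, for $|x|<a$,
\[
h(x)=\E_x(\chi h)(Y_{\tau})+\int G_aJ(\cdot,z)(x)\,m(dz),
\]
where $\tau$ is the exit time of $Y$ from $B(0,a)$. For $\alpha>0$ this is Dynkin's formula, and for $\alpha=0$ the first term is absent.

By the formulas of Poisson and Riesz and by (\ref{eq:GJ}), both terms are integrals of $\Pi_a(x,\cdot)$ against non-negative measures. So (\ref{eq:Pi}) applies, and letting $a\to1$ gives (\ref{eq:goal}).

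\smallskip
\emph{Lower bound.} Fix $|z|>1$ and let $\tau_k$ be the exit time of $X^k$ from $B$. We claim that
\begin{equation}\label{eq:limit}
\E_x\int_0^{\tau_k}J_k(X^k_t,z)\,dt\longrightarrow G_1J(\cdot,z)(x),\qquad x\in B.
\end{equation}
By (A), $\sup_{k,x}\E_x\tau_k<\infty$, and by the Markov property the second moments are bounded as well. In view of (\ref{eq:J}), it is enough to check convergence in law of $\int_0^{\tau_k}J(X_t^k,z)\,dt$.

For $\alpha>0$, $X^k$ converges in law to $Y$ in the Skorokhod space. Almost surely $Y$ leaves $B$ and $\overline B$ at the same time and does not jump from $\partial B$. So the exit time, the exit place and the occupation integral converge in law.

For $\alpha=0$ we have $b=0$ and
\[
\int(1-e^{-s|z'|^2})j_k(z')\,dz'=\int\psi_k(\xi)p_s(\xi)\,d\xi\to1\quad\text{for every }s>0.
\]
Comparing $s=1$ with $s=2$ gives $\int_{|z'|\leq M}|z'|^2j_k\to0$ for every $M$, and hence $\int_{|z'|>2}j_k\to1$. So, with probability tending to one, $X^k$ stays close to $x$ until its first jump of size larger than $2$. That jump leaves $B$ and occurs at an exponential time whose rate tends to $1$. This proves (\ref{eq:limit}).

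Now (\ref{eq:K}), (\ref{eq:GJ}) and (\ref{eq:limit}), used at the points $\pm\rho'z/|z|$ with $\rho'<\rho$, give
\[
\liminf_{k\to\infty}L(r_k,\rho)\geq\Big(\frac{|z|+\rho'}{|z|-\rho'}\Big)^d.
\]
It remains to let $|z|\to1$ and $\rho'\to\rho$.
\qed

\medskip
{\bf Proof of Theorem \ref{tm:harnack}.}
With $\omega$ from Lemma \ref{lem:phi0}, define for $s>0$ the bounded non-negative function
\[
f_s(\xi)=\frac1{s\,\xi}\int_0^\xi\omega(\xi-\eta)\big(1-\cos(\sqrt s\,\eta)\big)\,d\eta,\qquad\xi>0.
\]
The resolvent kernel of $\Delta$ in $\R^3$ is $e^{-\sqrt\lambda|y|}/(4\pi|y|)$. So, with $p=\sqrt\lambda$,
\begin{align*}
\int_0^\infty e^{-\lambda t}\int_{\R^3}f_s(|y|)p_t^{(3)}(y)\,dy\,dt
&=\int_0^\infty e^{-p\xi}\,\xi f_s(\xi)\,d\xi\\
&=\frac p{\phi_0(p^2)}\cdot\frac1{p(p^2+s)}=\frac1{\phi_0(\lambda)(\lambda+s)}.
\end{align*}
By uniqueness of the Laplace transform and continuity,
\[
\int_{\R^3}f_s(|y|)p_t^{(3)}(y)\,dy=\int_0^tu(t-t')e^{-st'}\,dt',\qquad t>0.
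\]

Let $h\geq0$ be bounded and harmonic in $D$. By (\ref{eq:conv}) and Tonelli's theorem, the non-negative function
\[
V(x,y)=\int f_s(|y|)\,\mathcal R_sh(x)\,\nu(ds)
\]
satisfies (\ref{eq:gauss}) with $n=3$. For $h\equiv1$ we have $F\equiv1$, and then (\ref{eq:gauss}) forces the radial function $V$ to equal $1$ a.e. Hence $0\leq V\leq\|h\|_\infty$ a.e.\ in general. Lemma \ref{lem:gauss} gives a non-negative lift to $D\times\R^3$.

For $D=B(0,r)$ the lift is $\Delta$-harmonic in the ball of radius $r$ in $\R^{d+3}$. The classical Harnack inequality there gives the bound on $L(r,\rho)$.

For the limit we apply Theorem \ref{tm:const} with $\alpha=2$. The function $\phi_0$ varies regularly with index $1$. By \cite[Proposition 2.1]{Mi}, whose proof is valid for every $d\geq1$, we have $j(s)\sim c\,s^{-d-2}(\ln s)^{-2}$ as $s\to0$. Finally, $j$ is a mixture of the kernels of $\mathcal R_s$, which are completely monotone functions of $|z|$. So $j$ is decreasing and log-convex, and $j'/j$ is bounded on $[1,\infty)$.
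\qed

\section{Regularity}\label{sect:reg}

{\bf Proof of Theorem \ref{tm:reg}.}
We may take $x=0$. Let $r<\delta(0)$ and $B=B(0,r)$.

(a) By Proposition \ref{prop:cone} with $n=1$, $h$ is the restriction of a $\Delta$-harmonic function, and hence real analytic. By part (a) of that proposition and dilation, the lift is bounded by $C(d)\|h\|_\infty$ on the ball of radius $r/4$ in $\R^{d+1}$. The classical Cauchy estimates give the first bound.

For the gradient we use reflection; for subordinate semigroups this idea appears in \cite{BSW}. Let $T$ be the time at which $W$ hits the hyperplane $\{z_1=0\}$, and let $z^*$ be the mirror image of $z$ in this hyperplane. By (\ref{eq:caloric}) and the reflection principle,
\[
h(\varepsilon e_1)-h(-\varepsilon e_1)=\E_{\varepsilon e_1}\big[F(\zeta,W_\zeta)-F(\zeta,W_\zeta^*);\,\zeta<T\big].
\]
The absolute value of the right-hand side is at most
\[
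2\|h\|_\infty\P_{\varepsilon e_1}(\zeta<T)=2\|h\|_\infty\Psi(\varepsilon e_1/r),
\]
where $\Psi$ is the classical Poisson integral of $\operatorname{sgn}z_1$ in the unit ball. Differentiating the Poisson kernel shows that $\partial_1\Psi(0)$ is $d$ times the mean of $|z_1|$ over the unit sphere, that is,
\[
\partial_1\Psi(0)=\frac{d\,\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d+1}2)}.
\]
This is the constant of the harmonic Schwarz lemma (cf.\ \cite[Chapter 6]{ABR}). Since $e_1$ may be any direction, the gradient estimate follows on letting $\varepsilon\to0$ and $r\to\delta(0)$.

Now let $\phi=\phi_0$, and let $X^k$ and $\tau_k$ be as in the proof of Theorem \ref{tm:const}. The functions $h_k(x)=\E_x\operatorname{sgn}(X^k_{\tau_k}\cdot e_1)$ are bounded by $1$ and harmonic for $X^k$ in the unit ball. They converge pointwise to $\Psi$ there, because the exit places converge in law. By the first bound their second derivatives are locally bounded, uniformly in $k$. Hence $\partial_1h_k(0)\to\partial_1\Psi(0)$. Scaling back to $B(0,r_k)$ shows that the constant cannot be lowered.

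(b) By Theorem \ref{tm:lift}, $h$ has a non-negative $\Delta$-harmonic extension to the ball of radius $(r\wedge R)/2$ in $\R^{d+n}$. The classical Harnack inequality and Cauchy estimates give the first claim.

If $\phi=\phi_0$, Theorem \ref{tm:harnack} provides a non-negative lift $H$ on a neighborhood of the closed ball of radius $r$ in $\R^N$, where $N=d+3$. Expanding the Poisson kernel in zonal harmonics $Z_k$ (cf.\ \cite[Chapter 5]{ABR}), we get
\[
\partial_e^kh(0)=\frac{k!}{r^k}\int Z_k((e,0),\xi)\,H(r\xi)\,\sigma(d\xi),
\]
where $\sigma$ is the normalized measure on the unit sphere of $\R^N$. The mean of $H(r\,\cdot)$ is $h(0)$. The kernel $|Z_k|$ is bounded by the dimension of the space of spherical harmonics of degree $k$, which is at most $\binom{N+k-1}{k}$. Thus
\[
|\partial_e^kh(0)|\leq N(N+1)\cdots(N+k-1)\,r^{-k}h(0),
\]
and we let $r\to\delta(0)$.
\qed

\end{document}
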